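# Adversarial Robustness Has a Price in Linear Bandits but None in Multi-Armed Bandits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linear bandit policies with sublinear adversarial regret are shown to exceed the instance-optimal stochastic regret by a factor whose worst-case order is exactly $\log K$, where $K$ is the number of actions. In the multi-armed bandit, by contrast, one policy attains both the minimax adversarial rate and the exact optimal stochastic constant for all bounded reward distributions.

## 1 Introduction

Bandit policies are commonly judged by two standards. In a fixed stochastic environment the best regret after $T$ rounds is asymptotic to $\log T$ times a known constant; see Lai and Robbins (1985), Burnetas and Katehakis (1996), Graves and Lai (1997), and Lattimore and Szepesvári (2017). Against an adversary it is of order $\sqrt T$. The "best of both worlds" literature, begun by Bubeck and Slivkins (2012), asks whether one policy can meet both standards.

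To our knowledge, the compatibility of adversarial robustness with the *optimal* stochastic constant has remained open in both basic models. For multi-armed bandits, Auer and Chiang (2016) obtained logarithmic stochastic regret, and Zimmert and Seldin (2021) combined this with the minimax adversarial rate. The constants of the latter paper and of Ito, Tsuchiya, and Honda (2022) are about twice the optimal one in favorable cases.

For linear bandits with $K$ actions, even the order of the constant was unknown. Writing $c$ for the instance-optimal constant, Lee et al. (2021) obtained regret of order $c\log T\log(TK)$. They showed that a squared logarithm is needed if the adversarial guarantee is to hold with high probability. Dann, Wei, and Zimmert (2023) obtained a single logarithm in expectation, but with a coefficient governed by the smallest gap rather than by $c$.

We answer both questions. In linear bandits, regret $O(c\log T)$ is impossible for a robust policy, while $O(c\log K\log T)$ is attainable and in general unimprovable. In multi-armed bandits the exact constant is attainable.

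The starting point is an argument of Pötscher (2009). A sparse estimator vanishes at the origin with probability tending to one. It therefore does so at contiguous alternatives as well, and a guarantee that is uniform over these alternatives then has a cost. A policy with small stochastic regret is likewise sparse, since it gives vanishing weight to suboptimal actions. If it is robust, it must explore enough to break contiguity in *every* time window of fixed ratio. Pricing this exploration gives our lower bounds and suggests the matching policies.

Several other ideas are borrowed. Changing the environment after a long stochastic stretch, and spending accumulated negative regret, occur in Auer and Chiang (2016). Testing with an adversarial fallback is due to Bubeck and Slivkins (2012). We use data processing as in Garivier, Ménard, and Stoltz (2019). Our hard instance is related to the ball example of Chen et al. (2017), and one of our adversaries hides its information like the insider of Kyle (1985). Section 3 uses Kelly (1956) betting, and its sampling rule resembles that of Honda and Takemura (2011).

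Section 2 contains the lower bounds and Section 2.1 the matching upper bound. Section 3 treats the multi-armed bandit.

## 2 On the regret of robust policies

Let $\mathcal X$ be a set of $K\ge2$ vectors spanning $\mathbb R^d$. In round $t$ an *environment* selects $\theta_t$ and, for every $x\in\mathcal X$, a law $\nu_{t,x}$ on $[0,1]$ with mean $\mu_t(x)=x'\theta_t$. It may randomize and may use all earlier actions and rewards. Without seeing this choice, the policy selects $A_t\in\mathcal X$ and observes $r_t\sim\nu_{t,A_t}$. The regret (often called pseudo-regret) is
$$R_T=\max_{x\in\mathcal X}E\sum_{t\le T}\bigl(\mu_t(x)-\mu_t(A_t)\bigr).$$
The policy does not know $T$; see, however, Remark 3.

An environment is *oblivious* if its laws are nonrandom, and *stochastic* if they also do not depend on $t$. Let $R_T^{\rm adv}$ and $R_T^{\rm obl}$ be the suprema of $R_T$ over all environments and over oblivious ones, respectively.

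In a stochastic environment $\nu$, let $\mu^*=\max_x\mu(x)$ and $\Delta_x=\mu^*-\mu(x)$. Then $R_T=E\sum_{t\le T}\Delta_{A_t}$ is nondecreasing, so for every integer $M\ge2$,
$$\liminf_{T\to\infty}\frac{R_T}{\log T}\ge\frac1{\log M}\liminf_{s\to\infty}D_s,\qquad D_s=R_{Ms}-R_s.\tag{1}$$
If the optimal action $x^*$ is unique, put
$$c(\mathcal X,\theta)=\inf\Bigl\{\sum_x\alpha_x\Delta_x:\ x'H(\alpha)^{-1}x\le\Delta_x^2/2\text{ for all }x\ne x^*\Bigr\},$$
where $\alpha_x\ge0$ and $H(\alpha)=\sum_x\alpha_xxx'$ is invertible. This is the constant of Lattimore and Szepesvári (2017), used as the benchmark by Lee et al. (2021). [It is exact for standard normal noise. By Pinsker's inequality, the Graves–Lai constant for Bernoulli rewards is no larger.]

We first put the contiguity argument in quantitative form.

**Lemma 1.** *Fix a policy with $R_T^{\rm obl}=o(T)$, a stochastic environment $\nu$, an integer $M\ge2$, and numbers $\gamma,\bar\Delta>0$, $\beta\ge0$. For each $s$, take a prior on finitely many oblivious environments that agree with $\nu$ up to round $s$. Suppose that, with prior probability at least $1-\beta$, there is an action $y$ with $\Delta_y\le\bar\Delta$ which throughout $(s,Ms]$ has the largest mean and exceeds every $\nu$-optimal action by at least $\gamma$.*

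*Let $P_s$ and $Q_s$ be the laws of the first $Ms$ rounds under $\nu$ and under the mixture. Along every sequence $s\to\infty$ on which $D_s$ is bounded,*
$$\liminf\,{\rm KL}(P_s,Q_s)\ge-\log\Bigl(2\beta+\frac{4\bar\Delta}{\gamma(M-1)}\Bigr).$$

**Proof.** Let $G$ be the event that $\nu$-optimal actions are used in at least half the rounds of $(s,Ms]$. Markov's inequality gives $P_s(G)\to1$.

In an environment possessing an action $y$ as described, the regret relative to $y$ at time $Ms$ is at least $-\bar\Delta s+\frac12\gamma(M-1)s\Pr(G)$. It is also at most $R^{\rm obl}_{Ms}=o(s)$. Hence
$$Q_s(G)\le\beta+\frac{2\bar\Delta}{\gamma(M-1)}+o(1).$$
Data processing gives ${\rm KL}(P_s,Q_s)\ge P_s(G)\log(1/Q_s(G))-\log2$, and the claim follows. ∎

**Theorem 2.** *There is a universal $c_0>0$ such that, for every sufficiently large $d$, there are an action set $\mathcal X\subset\mathbb R^d$ with $K=3^{d-1}+d-1$ and a stochastic environment with Bernoulli rewards in which the following hold.*

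*(a) Every policy with $R_T^{\rm obl}=o(T)$ satisfies*
$$\liminf_{T\to\infty}R_T/\log T\ge c_0\,c(\mathcal X,\theta)\log d.$$

*(b) Every policy with $R_T^{\rm adv}=o(T)$ satisfies*
$$\liminf_{T\to\infty}R_T/\log T\ge c_0\,c(\mathcal X,\theta)\log K.$$

**Proof.** Put $k=d-1$ and $\eta=16^{-k}$. The actions are
$$x^*=(\tfrac12,0),\qquad v_i=(\tfrac14,e_i)\quad(i\le k),\qquad y_u=(\tfrac12-\eta,\eta u),$$
where $u$ ranges over the nonzero vectors of $\{0,\pm1\}^k$, scaled to unit length. All environments in this proof have Bernoulli rewards and parameters $(1,\xi_t)$. The stochastic one, with law $P$, has $\xi_t=0$, so that $\Delta_{v_i}=1/4$ and $\Delta_{y_u}=\eta$.

Give every $v_i$ weight $36$ and let the weight of $x^*$ tend to infinity. For $x=(x_0,z)$ we then have $x'H^{-1}x\to\|z\|^2/36$, so all constraints eventually hold. Thus $c(\mathcal X,\theta)\le9k$. By (1), it suffices to bound $\liminf D_s$ below by a multiple of $k\log k$ in (a) and of $k^2$ in (b). Below, $C$ denotes universal constants.

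*Part (a).* Take $M=33$. We need only consider sequences $s\to\infty$ with $D_s\le k^2$. Fix a power of two $h\in[256,k^{1/3}]$, and put $a=h/k$ and $\delta=3/\sqrt h$. Let $U$ contain each $i\le k$ independently with probability $a$, and set $\xi_t=\delta\mathbf 1_U$ after round $s$.

By Chebyshev's inequality, $|U|\ge h/2$ with probability at least $63/64$. In that case $y_u$ with $u=\mathbf 1_U/\sqrt{|U|}$ is the best action after round $s$, with mean at least $1/2+\eta$. Lemma 1 with $\gamma=\bar\Delta=\eta$ gives ${\rm KL}(P_s,Q_s)>1$ for large $s$.

We now bound this divergence from above. Let $N_i$ be the number of pulls of $v_i$ in $(s,Ms]$. Let $\Lambda_i$ be the likelihood ratio of their rewards for mean $1/4+\delta$ against mean $1/4$. Let $\Gamma_U$ be the likelihood ratio, for environment $U$ against $P$, of the rewards from the actions $y_u$. Then
$$\frac{dQ_s}{dP_s}\ge\Bigl(\min_U\Gamma_U\Bigr)\prod_i(1-a+a\Lambda_i),$$
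and therefore
$${\rm KL}(P_s,Q_s)\le\sum_UE|\log\Gamma_U|-\sum_iE\log(1-a+a\Lambda_i).\tag{2}$$

Each pull of an action $y_u$ adds to $\log\Gamma_U$ a term whose conditional mean and variance are at most $C\eta^2k$ in absolute value. The expected number of such pulls is at most $k^2/\eta$. The first sum in (2) is thus at most $C2^k(\eta k^3+\sqrt{\eta k^3})$, which tends to zero as $k\to\infty$.

For the second sum, view $\Lambda_i$ as a $P$-martingale. Let $\tilde\Lambda_i$ be its value when it first reaches $2$, or its final value if it never does. Then $\tilde\Lambda_i\le4$ and $E\tilde\Lambda_i=1$. Since $-\log(1+z)\le-z+z^2$ for $z\ge-1/2$,
$$-E\log(1-a+a\tilde\Lambda_i)\le9a^2.$$
Replacing $\tilde\Lambda_i$ by $\Lambda_i$ matters only if level $2$ is reached. It then increases the negative logarithm by at most $\log\frac{1+3a}{1-a}\le5a$.

If we also stop at the $h$-th pull, the martingale has quadratic variation at most $(8\delta)^2\min(N_i,h)$. Markov's inequality and Burkholder's fourth-moment inequality give
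$$P(\text{level 2 is reached})\le P(N_i>h)+Ch^{-2}E\min(N_i,h)^2\le CE\min(1,N_i^2/h^2).$$
Since $9ka^2\le9k^{-1/3}$, it follows from (2) that, for large $k$ and then large $s$,
$$\frac12\le\frac Ck\sum_iE\min(h,N_i^2/h).$$
Sum this over the admissible $h$, of which there are at least $(\log k)/C$. Over powers of two, $\sum_h\min(h,N^2/h)\le4N$. Also $\sum_iEN_i\le4D_s$. Hence $D_s\ge(k\log k)/C$.

*Part (b).* Take $M=2$ and draw $\sigma$ uniformly from $\{\pm1\}^k$. For $t>s$ define recursively
$$\hat\sigma_t=E[\sigma\mid\text{history before }t],\qquad\xi_t=6(\sigma-\hat\sigma_t)/\sqrt k.$$
For large $k$, each fixed $\sigma$ defines an admissible environment. Given the history and $A_t$, the vector $\xi_t$ has mean zero. As rewards are Bernoulli, the mixture law of the history is exactly $P$.

For $m\in[1/4,1/2]$, the divergence of ${\rm Ber}(m+z)$ from ${\rm Ber}(m)$ is at most $6z^2$. The conditional mutual information between $\sigma$ and one reward is therefore at most $216/k$ for $v_i$, at most $216\eta^2$ for $y_u$, and zero for $x^*$. In all cases it is at most $864\Delta_{A_t}/k$. Pinsker's inequality, independence of the $\sigma_i$, and the chain rule give, for $s<t\le2s$,
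$$\tfrac12E\|\hat\sigma_t\|^2\le\sum_iI(\sigma_i;\text{history})\le I(\sigma;\text{history})\le864D_s/k.$$

Suppose $D_s\le k^2/3456$. Then $E\|\hat\sigma_t\|^2\le k/2$, so
$$E\mu_t(y_{\sigma/\sqrt k})=\tfrac12-\eta+6\eta\bigl(1-E\|\hat\sigma_t\|^2/k\bigr)\ge\tfrac12+2\eta.$$
The policy's expected reward is at most $1/2$ in every round, because the history has law $P$. Averaging over $\sigma$ yields $R_{2s}^{\rm adv}\ge-\eta s+2\eta s=\eta s$. This fails for all large $s$, so eventually $D_s>k^2/3456$. ∎

**Remark 3.** (Known horizon) Suppose a separate policy is used for each horizon $T$, with $R_T^{\rm adv}\le T^{1-\kappa}$ for some fixed $\kappa\in(0,1)$. An environment can switch to $\theta_t=0$, so this bound also holds at all earlier times. The proof of (b) then applies whenever $T^{1-\kappa}/\eta<s\le T/2$. Thus (b) remains true with $\kappa c_0$ in place of $c_0$.

### 2.1 A matching upper bound

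We describe a scheme that is also used in Section 3. Epoch $j=1,2,\dots$ has length $n_j=d2^j$. Put
$$\varepsilon_j=j^{-1/8}/4,\qquad B_j=d\lceil\exp(j^{1/8})\rceil.$$
Fix a basis contained in $\mathcal X$. Every action has an *account* $W_x$, initially $1$, which is carried from epoch to epoch. Epoch $j$ has three stages.

1. **Pilot.** If $j$ is a square, pull each basis action once. From the $\lfloor\sqrt j\rfloor$ pilot rewards now available for each, choose a nonempty $S\subset\mathcal X$. Add $B_j$ to $W_x$ for every $x\notin S$.
2. **Audit.** With a prescribed probability a round is a *probe*. The other rounds are played by a freshly started auxiliary policy on $S$. Abort before any round in which the prescribed probability exceeds $1$ or $B_j$ probes have already been made. Further abort rules are allowed.
3. **Fallback.** After an abort, finish the epoch with a freshly started auxiliary policy on $\mathcal X$.

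In a stochastic environment, call epoch $j$ *good* if $j\ge j_0$ and every pilot empirical distribution function is uniformly within $\varepsilon_j$ of the true one. The constant $j_0$ is used only in the analysis and may be enlarged. The Dvoretzky–Kiefer–Wolfowitz inequality gives $P(j\text{ not good})\le2d\exp(-2\lfloor\sqrt j\rfloor\varepsilon_j^2)$ for $j\ge j_0$. Hence
$$\sum_jj^bB_j\,P(j\text{ not good})<\infty\quad\text{for every }b.\tag{3}$$

From now on $C$ is universal, while constants in $O(\cdot)$ may depend on the problem. We impose three conditions.

**(I)** For horizon $n_j$, each auxiliary policy has regret at most $A\sqrt{dn_j}$ relative to every action in its set, in every environment. Here $A\ge1$.

**(II)** Accounts stay positive. An audit changes only the accounts of $x\notin S$, each with conditional mean increment at most $1$ per round. For $x\notin S$, given the past at the start of the audit, the expected regret relative to $x$ over the audit rounds up to any fixed time is at most the expected decrease of $W_x$ over those rounds plus $3B_j$.

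**(III)** In the stochastic environment considered, the auxiliary policies have regret $O(j^b)$ within their sets, for some $b$. In good epochs $S$ is the set of optimal actions, and $P(j\text{ good, audit aborted})$ decays faster than every power of $j$.

Condition (II) implies
$$EW_x\le Cd2^j\quad\text{at the end of epoch }j.\tag{4}$$

**Proposition 4.** *Under (I) and (II), $R_T^{\rm adv}\le CA\sqrt{dT}$. If (III) also holds, then $R_T$ is at most $o(\log T)$ plus the expected regret of the probes made in good epochs.*

**Proof.** The bound in (I) survives stopping, because an environment can switch to zero rewards. It also survives the interleaving of probes, which can be regarded as part of a randomized environment.

Fix $x$. The pilot costs at most $d$ and the fallback at most $A\sqrt{dn_j}$. If $x\in S$, the audit costs at most $B_j+A\sqrt{dn_j}$. Otherwise (II) applies. Since $W_x>0$, its net decreases over all audits sum to at most $1$ plus the amounts added in stage 1. If $T$ lies in epoch $J$, the total is therefore at most
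$$C\sum_{j\le J}\bigl(A\sqrt{dn_j}+B_j\bigr)\le CAd2^{J/2}.$$
For $J\ge2$ we have $T\ge d2^{J-1}$, and for $J=1$ we use $R_T\le T\le\sqrt{2dT}$. This proves the first claim.

For the second, let $x$ be optimal. All pilots together cost $O(\sqrt{\log T})$. In good epochs, audit rounds other than probes cost nothing, and the fallbacks have finite total expected cost by (III).

The account $W_x$ changes, and receives additions, only in epochs that are not good. Whether an epoch is good is determined before its audit starts. We can therefore repeat the preceding calculation on these epochs alone, using (III) in place of (I). Their total cost is at most $1+\sum_jP(j\text{ not good})\,O(B_j+j^b)$, which is finite by (3). ∎

We use one known result. Exponential weights with suitable exploration has regret at most $C\sqrt{dn\log K}$ at horizon $n$ in every environment; see Bubeck, Cesa-Bianchi, and Kakade (2012) and Lattimore and Szepesvári (2020, Theorem 27.1). [The proof uses only that observations are bounded and have linear conditional mean.]

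**Theorem 5.** *For every $\mathcal X$ there is a policy with $R_T^{\rm adv}\le C\sqrt{dT\log K}$ for all $T$ which, in every stochastic environment with a unique optimal action, satisfies*
$$\limsup_{T\to\infty}R_T/\log T\le600(1+\log K)\,c(\mathcal X,\theta).$$

**Proof.** *Step 1: the audit.* Let $q\ge1+\log K$, and let $\hat\theta$ reproduce the estimated means of the basis actions. Let $\hat x$ be a best action for $\hat\theta$, let $\hat\Delta_x$ be the estimated gaps, and take $S=\{\hat x\}$. The auxiliary policy on $S$ simply plays $\hat x$.

Choose a probability vector $\pi$ minimizing $\sum_x\pi_x\hat\Delta_x$ subject to
$$x'H^{-1}x\le\hat\Delta_x^2\quad\text{and}\quad\hat x'H^{-1}\hat x\le\hat\Delta_x^2\quad\text{for all }x\ne\hat x,$$
where $H=H(j\pi)$. The feasible set is compact. Abort at once if it is empty or if $\hat\Delta_x\notin(0,2]$ for some $x\ne\hat x$.

For $x\neq\hat x$ put $V_x=W_x/\hat\Delta_x$, and let
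$$\Psi=\sum_{x\ne\hat x}V_x^{-q},\qquad\Phi=\Psi^{-1/q},\qquad p=64qj/\Phi.$$
Probe with probability $p$. A probe draws an action $a\sim\pi$, observes its reward $r$, and adds $Z_x/p$ to every $V_x$, where
$$Z_x=j(\hat x-x)'H^{-1}a\,r/\hat\Delta_x.$$
The constraints and the Cauchy–Schwarz inequality give, conditionally on the past and on a probe,
$$EZ_x=\frac{\mu_t(\hat x)-\mu_t(x)}{\hat\Delta_x},\qquad|Z_x|\le4j,\qquad EZ_x^2\le4j.$$

Put $w_x=\Phi/V_x\le1$. The relative change of the account is $z_x=Z_xw_x/(64qj)$. Thus $|z_x|\le1/(16q)$, and accounts stay positive. The mean increment of $W_x$ per round is $\mu_t(\hat x)-\mu_t(x)$. Since at most $B_j$ audit rounds use an action other than $\hat x$, condition (II) follows.

*Step 2: growth of the accounts.* Consider a stochastic environment and the event that the basis means are estimated within $\varepsilon_j$. For large $j$ we then have $\hat x=x^*$ and $\hat\Delta_x/\Delta_x=1+O(\varepsilon_j)$.

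Fix $c'>c(\mathcal X,\theta)$ and a feasible $\alpha$ of cost less than $c'$. Raise $\alpha_{x^*}$ until the total mass is $j$. Because $x^{*\prime}H(\alpha)^{-1}x^*\le1/\alpha_{x^*}$, the vector $\alpha/j$ is feasible in Step 1 for large $j$. Hence $\pi$ exists, and the expected regret of a probe is at most $c'/j$.

For $|z|\le1/(16q)$, Taylor's theorem gives $(1+z)^{-q}\le1-qz+2q^2z^2$. Since $EZ_x\ge1/2$ for large $j$,
$$E(1+z_x)^{-q}\le1-\frac{w_x}{128j}+\frac{w_x^2}{512j}\le1-\frac{w_x}{200j}.$$
Moreover, $\sum w_x^q=1$ implies $\sum w_x^{q+1}\ge K^{-1/q}\ge1/e$. Writing $+$ for values after a probe, we obtain
$$E\Psi^+\le\Bigl(1-\frac1{600j}\Bigr)\Psi,\qquad E\log\Phi^+\ge\log\Phi+\frac1{600qj},\tag{5}$$
the second inequality by Jensen's inequality.

Initially $\Phi\ge B_j/6$. By (5) and the maximal inequality for nonnegative supermartingales, outside an event of probability at most $e^{-y}$ the value after $n$ probes satisfies, for all $n$,
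$$\Phi\ge\frac{B_j}6\exp\Bigl(-\frac yq+\frac n{600qj}\Bigr).$$
Suppose $q=O(j^2)$ and $y/q\le j^{1/8}/2$. For large $j$, this bound keeps $p$ below $1$. It also shows that $B_j$ probes would leave $\Phi\ge\exp(B_j/(600qj))$. As $\Phi\le2W_x/\Delta_x$, this has probability $o(2^{-j})$ by (4) and Markov's inequality. Thus
$$P(\text{means estimated within }\varepsilon_j,\ \text{audit aborted})\le e^{-y}+o(2^{-j}).\tag{6}$$

*Step 3: the auxiliary policy on $\mathcal X$.* For horizon $n_j$, pull every basis action $j^3$ times. Using these data, run the audit with its own separate accounts, initially $B_j$, and with $q=j^2+\log K$. After an abort, use exponential weights. In any environment the regret is at most $dj^3+4B_j+C\sqrt{dn_j\log K}$. So (I) holds with $A=C\sqrt{\log K}$.

In the stochastic environment, Hoeffding's inequality and (6) with $y=q$ show that inaccurate estimates or an abort have probability $o(2^{-j})$. These events cost $O(1)$. With accurate estimates, (5) and (4) bound the expected number of probes by $600qj\cdot O(j)$. The regret of this auxiliary policy is therefore $O(j^4)$.

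*Step 4: the main policy.* Run the scheme with $q=1+\log K$. Step 3 and (6) with $y=j^{1/8}/2$ give (III). By Proposition 4 it remains to count probes. Since $R_T$ is nondecreasing, we may let $T$ be the end of an epoch $J$.

Define $\Phi^\circ$ like $\Phi$, but with $x^*$ and the true gaps. In a good epoch $|\log\Phi-\log\Phi^\circ|=O(\varepsilon_j)$. In any other epoch $\log\Phi^\circ$ falls by at most $B_j$, because a probe multiplies each account by at least $15/16$. The additions in stage 1 only increase $\Phi^\circ$.

Let $N_j$ be the number of probes in stage 2 of epoch $j$ if that epoch is good, and zero otherwise. Then (5), (3), Jensen's inequality, and (4) give
$$\sum_{j\le J}\frac{EN_j}{600qj}\le E\log\Phi^\circ(T)+O\Bigl(1+\sum_{j\le J}\varepsilon_j\Bigr)\le(1+o(1))\log T.$$
These probes cost at most $\sum_jc'EN_j/j\le(600qc'+o(1))\log T$. Now let $c'\downarrow c(\mathcal X,\theta)$. ∎

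**Remark 6.** (Oblivious adversaries) Theorems 2(b) and 5 identify the worst-case price of robustness as $\log K$, up to universal constants. If only oblivious adversaries are admitted, the price is still unbounded by Theorem 2(a). We do not determine its exact order in that case.

## 3 An example: The multi-armed bandit

Let $\mathcal X$ be the standard basis of $\mathbb R^K$. The reward laws on $[0,1]$ are then unrestricted. For a suboptimal arm put
$$\mathcal K_x=\inf\{{\rm KL}(\nu_x,\nu'):\nu'\text{ is a law on }[0,1]\text{ with mean}>\mu^*\}.$$
This is positive, and it is infinite if $\mu^*=1$. For $\mu^*<1$, Honda and Takemura (2010) proved
$$\mathcal K_x=\max_{0\le\lambda\le1/(1-\mu^*)}E_{r\sim\nu_x}\log\bigl(1+\lambda(\mu^*-r)\bigr).\tag{7}$$
For Bernoulli rewards, $\mathcal K_x$ is the divergence in the Lai–Robbins bound.

Here every account can have its own probes. If arm $x$ is probed with probability $1/(\lambda W_x)$, the importance-weighted update of its account becomes multiplication by a factor of the form in (7). The account then serves both as an unbiased regret estimate and as a fortune growing at the best possible rate.

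**Theorem 7.** *Every policy with $R_T^{\rm obl}=o(T)$ satisfies, in every stochastic environment,*
$$\liminf_{T\to\infty}\frac{R_T}{\log T}\ge\sum_{x:\Delta_x>0}\frac{\Delta_x}{\mathcal K_x}.$$
*There is a policy with $R_T^{\rm adv}\le C\sqrt{KT}$ for all $T$ which, in every stochastic environment, satisfies*
$$\lim_{T\to\infty}\frac{R_T}{\log T}=\sum_{x:\Delta_x>0}\frac{\Delta_x}{\mathcal K_x}.$$

**Proof.** *Lower bound.* We may assume $\mu^*<1$. Fix $\zeta>0$. For each suboptimal $x$ choose $\nu'_x$ with ${\rm KL}(\nu_x,\nu'_x)\le\mathcal K_x+\zeta$ and mean at least $\mu^*+\gamma$, for a common $\gamma>0$.

Apply Lemma 1 to the single alternative that replaces $\nu_x$ by $\nu'_x$ after round $s$, with $\beta=0$ and $\bar\Delta=1$. Its divergence equals ${\rm KL}(\nu_x,\nu'_x)$ times the expected number of pulls of $x$ in $(s,Ms]$. For large $M$ we obtain
$$\liminf_sD_s\ge\log\frac{\gamma(M-1)}4\sum_{x:\Delta_x>0}\frac{\Delta_x}{\mathcal K_x+\zeta}.$$
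Use (1), let $M\to\infty$, and then let $\zeta\downarrow0$.

*The policy.* We use the scheme of Section 2.1 with Tsallis-INF as auxiliary policy. On at most $K$ arms it has regret at most $C\sqrt{Kn}$ in every environment (Zimmert and Seldin (2021, Theorem 1)). It has regret $O(\log n)$ in every stochastic environment, including those with several optimal arms (Ito (2021)). This gives (I) with a universal $A$, and the first part of (III).

In epoch $j$ write $\varepsilon=\varepsilon_j$, let $\hat\mu_x$ be the pilot means, and put
$$m=\max_x\hat\mu_x-2\varepsilon,\qquad S=\{x:\hat\mu_x\ge m\}.$$
For $x\notin S$, let $\lambda_x$ maximize the pilot average of $\log(1+\lambda(m-r))$ over $\varepsilon\le\lambda\le(1-\varepsilon)/(1-m)$. This interval is nonempty, and on it $1+\lambda(m-r)\in[\varepsilon,1/\varepsilon]$.

In each audit round, probe arm $x\notin S$ with probability $p_x=1/(\lambda_xW_x)$, these events being mutually exclusive. On observing $r$, replace $W_x$ by
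$$W_x+\frac{m-r}{p_x}=W_x\bigl(1+\lambda_x(m-r)\bigr).\tag{8}$$
As a further rule, abort once the sum of $m-r_t$ over the audit rounds other than probes reaches $B_j$.

By (8), accounts stay positive and have mean increment $m-\mu_t(x)$ per round. The sum of $m-r_t$ over all audit rounds never exceeds $2B_j+1$. Writing $\mu_t(x)-r_t=(\mu_t(x)-m)+(m-r_t)$ proves (II). Proposition 4 now gives the adversarial bound.

*Growth in good epochs.* Fix a stochastic environment with at least one suboptimal arm. For large $j_0$, in good epochs $S$ is the set of optimal arms and $\mu^*-3\varepsilon\le m\le\mu^*-\varepsilon$.

For each suboptimal $x$ fix $0<g_x<\mathcal K_x$. By (7) and concavity, some $\lambda^\circ\in(0,1/(1-\mu^*))$ satisfies $E\log(1+\lambda^\circ(\mu^*-r))>g_x$. [If $\mu^*=1$, any sufficiently large $\lambda^\circ$ does.] This $\lambda^\circ$ is admissible for large $j$.

The function $r\mapsto\log(1+\lambda(m-r))$ is monotone and bounded in absolute value by $L=\log(1/\varepsilon)$. Integration by parts shows that its pilot average is within $2\varepsilon L$ of its expectation, uniformly in admissible $\lambda$. After enlarging $j_0$, every good epoch therefore has
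$$E_{r\sim\nu_x}\log\bigl(1+\lambda_x(m-r)\bigr)\ge g_x.\tag{9}$$

*Aborts in good epochs.* Put $g=\min_xg_x$ and $y=j^{1/8}/2$. Let $Y_n$ be the sum of the logarithms of the first $n$ factors (8) for arm $x$ in this epoch. By (9) and Hoeffding's lemma, $\exp\{-(g/L^2)(Y_n-gn/2)\}$ is a supermartingale. Outside an event of probability at most $K\exp(-gy/L^2)$, every audited account thus satisfies
$$W_x\ge B_je^{-y+gn/2}\ge Ke^{y+gn/2}$$
after $n$ of its probes, for all $n$.

For large $j$ this keeps every $p_x$ below $1/K$. If $B_j$ probes were made, some arm would have $n\ge e^{2y}$, and its account would exceed $\exp(ge^{2y}/2)$. By (4) and Markov's inequality this has probability $o(2^{-j})$.

Finally, outside probes the terms $m-r_t$ have conditional mean at most $-\varepsilon$ and lie in an interval of length one. By Hoeffding's lemma and the maximal inequality, their sum reaches $B_j$ with probability at most $e^{-8\varepsilon B_j}$. This proves (III).

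*Counting probes.* Let $T$ be the end of an epoch, and let $N_x$ count the probes of $x$ in good epochs up to $T$. Additions only increase $W_x$, and an epoch that is not good lowers $\log W_x$ by at most $B_j\log(1/\varepsilon_j)$. By (9), (3), Jensen's inequality, and (4),
$$g_xEN_x\le E\log W_x(T)+O(1)\le\log T+O(1).$$
Proposition 4 and monotonicity of $R_T$ give $\limsup R_T/\log T\le\sum_{x:\Delta_x>0}\Delta_x/g_x$. Letting $g_x\uparrow\mathcal K_x$ completes the proof. ∎

**Remark 8.** (Scope) The lower bound in Theorem 7 needs only sublinear regret against oblivious adversaries, whereas the classical bound assumes subpolynomial regret in all stochastic environments. Our adversarial guarantees hold in expectation; Auer and Chiang (2016) show that high-probability versions are incompatible with logarithmic stochastic regret. Our stochastic upper bounds are asymptotic, and their lower-order terms may be very large.
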